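\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A sharp eigenvalue bound with remainder]{A sharp eigenvalue bound with a Lieb--Thirring remainder for complex potentials on the halfline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sharp bound of Frank, Laptev and Seiringer on one eigenvalue outside a cone remains true when $N-1$ further eigenvalues outside the cone are added to it, with a weight of order $1/\log\log N$. For dissipative potentials the weight does not depend on $N$. We also prove one-dimensional Lieb--Thirring inequalities for complex potentials in the range $1/2<\gamma<1$.
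\end{abstract}

\maketitle

\section{Introduction and main result}

This note is about the eigenvalues in $\C\setminus[0,\infty)$ of the operator $-\partial^2-V$ with a complex integrable potential. The optimal bound on a single eigenvalue in terms of $\int|V|$ is known. We show that the difference between the two sides of that bound controls the other eigenvalues.

For real $V$ this is well understood. The negative eigenvalues on the line, and hence those on the halfline with Dirichlet boundary condition, satisfy
\begin{equation}\label{eq:hlt}
\sum_j|\lambda_j|^{1/2}\le\frac12\int|V(x)|\dd x\,.
\end{equation}
This was proved by Weidl \cite{W} with a larger constant, and by Hundertmark, Lieb and Thomas \cite{HLT} with the constant $\frac12$, which is optimal already for one eigenvalue.

For complex $V$ on the line, each single term in \eqref{eq:hlt} is still bounded by the right side \cite{AAD}. On the halfline, Frank, Laptev and Seiringer \cite{FLS} proved that a Dirichlet eigenvalue $\lambda=|\lambda|e^{i\theta}$, $0<\theta<2\pi$, satisfies
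\begin{equation}\label{eq:fls}
\frac{|\lambda|^{1/2}}{g(\cot(\theta/2))}\le\frac12\int_0^\infty|V(x)|\dd x\,,
\qquad g(\xi):=\sup_{y\ge0}|e^{i\xi y}-e^{-y}|\in[1,2]\,,
\end{equation}
and that this is sharp for every $\theta$. For $L^p$ variants see \cite{E,F}. Much less is known about several eigenvalues. Improving on \cite{FS,F}, Golinskii and Stepanenko \cite{GS} showed that
$$
\sum_j|\lambda_j|^{(1+\tau)/2}\sin(\theta_j/2)\le C_\tau\|V\|_1^{1+\tau}\qquad\text{for all }\tau>0\,.
$$
For $N$ eigenvalues in the set
$$
\Sigma_\eta:=\{\rho e^{i\theta}:\ \rho>0,\ 0<\theta<2\pi,\ \sin(\theta/2)\ge\eta\}\,,\qquad 0<\eta\le1\,,
$$
this gives \eqref{eq:hlt} with $\frac12$ replaced by $C_{\eta,\tau}N^\tau$. Our main result lowers this loss to $\log\log N$, removes it for dissipative operators, and contains \eqref{eq:fls}.

\begin{theorem}\label{main}
For every $0<\eta\le1$ there is a $c_\eta>0$ with the following property. Let $V\in L^1(0,\infty)$ and let $\lambda_j=|\lambda_j|e^{i\theta_j}\in\Sigma_\eta$, $j=1,\dots,N$, be eigenvalues of $-\partial^2-V$ in $L^2(0,\infty)$ with Dirichlet boundary condition, listed in any order and repeated at most according to algebraic multiplicity. Then
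\begin{equation}\label{eq:main}
\frac{|\lambda_1|^{1/2}}{g(\cot(\theta_1/2))}
+\frac{c_\eta}{\log\log(N+2)}\sum_{j=2}^N|\lambda_j|^{1/2}
\le\frac12\int_0^\infty|V(x)|\dd x\,.
\end{equation}
If $\Im V$ does not change sign, then \eqref{eq:main} holds without the factor $\log\log(N+2)$.
\end{theorem}

\begin{remark}
The restriction to $\Sigma_\eta$ is needed in both assertions. For $V=-i\chi_{[0,R]}$ with $R$ large one has $\sum_j|\lambda_j|^{1/2}\ge(32\pi)^{-1}R\log R$ by \cite{GS}, while there are only $O(R^4)$ eigenvalues by \cite{FLSa}.
\end{remark}

\begin{corollary}
If the eigenvalues in $\Sigma_\eta$ are ordered by decreasing modulus, then for $N\ge2$
$$
|\lambda_N|^{1/2}\le\frac{\log\log(N+2)}{c_\eta\,(N-1)}
\left(\frac12\int_0^\infty|V(x)|\dd x-\frac{|\lambda_1|^{1/2}}{g(\cot(\theta_1/2))}\right).
$$
\end{corollary}

As in \cite{DHK,FS,GS}, we count eigenvalues as zeros of an analytic function. The new ingredient is a regularization of this function, carried out separately on each interval of the partition used by Weidl \cite{W}. Let $\Re k>0$. To a solution of $-\psi''-V\psi=-k^2\psi$ we associate the vector
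$$
u=(u_1,u_2):=e^{-kx}\,(k\psi+\psi',\,k\psi-\psi')\,.
$$
For a bounded interval $I=(x_-,x_+)$ define the matrix $M_I(k)$ by $u(x_+)=M_Iu(x_-)$, and put
$$
t_I:=\int_I|V|\dd x\,,\qquad
\omega_I(k):=\exp\left(\frac1{2(k+t_I)}\int_IV\dd x\right).
$$
We call $I$ \emph{balanced} if $t_I|I|=1$. Finally, let
$$
\Phi(z):=\log\left(1+\min\left\{\frac1{|z|}\,,\ \frac1{|z|^2}\Big(1+\frac1{\Re z}\Big)\right\}\right),\qquad\Re z>0\,.
$$

\begin{lemma}\label{key}
The following bounds hold with universal constants $c,C>0$.

{\rm(a)} One has $\|M_I-\diag(1,e^{-2k|I|})\|\le t_I\,e^{t_I|I|}/|k|$. If $I$ is balanced, then
$$
\log\|\omega_IM_I\|\le C\,\Phi(k/t_I)\,.
$$

{\rm(b)} For $1\le\beta<2$ and $|\phi|<\pi/2$,
$$
\int_0^\infty\Phi(\rho e^{i\phi})\rho^{\beta-1}\dd\rho
\le\frac C{2-\beta}+C\int_1^{(\cos\phi)^{-1/2}}\rho^{\beta-2}\dd\rho\,.
$$

{\rm(c)} Let $k=\rho e^{i\pi/4}$ and assume that $|u_2|<4|u_1|$ at $x_\pm$. Put $s:=t_I/\rho$, $q:=u_2/u_1$ and $Q_I:=u_1(x_+)/u_1(x_-)$. If $t_I|I|\le1$, then $c/(1+s)\le|Q_I|\le1+Cs$. If $I$ is balanced, then
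$$
|q(x_+)|^2\le C\log(1+s^2)\,,\qquad
\log|\omega_IQ_I|\ge-C\log(1+s^2)-C|q(x_-)|^2\,.
$$
\end{lemma}

The lemma also yields Lieb--Thirring inequalities. We state them on the line; by even extension of $V$ they hold on the halfline as well. Sums count algebraic multiplicities.

\begin{proposition}\label{lt}
Let $1/2<\gamma<1$ and $0<\eta\le1$. The eigenvalues of $-\partial^2-V$ in $L^2(\R)$ satisfy
\begin{equation}\label{eq:lt}
\sum_{\lambda_j\in\Sigma_\eta}|\lambda_j|^\gamma\sin(\theta_j/2)
\le C_\gamma\,\eta^{1/2-\gamma}\int_\R|V(x)|^{\gamma+1/2}\dd x\,.
\end{equation}
If $\Im V$ does not change sign, then moreover
\begin{equation}\label{eq:ltd}
\sum_{\lambda_j\in\Sigma_\eta}|\lambda_j|^{1/2}\sin(\theta_j/2)
\le C\log(e/\eta)\int_\R|V(x)|\dd x\,.
\end{equation}
\end{proposition}

In particular, $\sum_{\lambda_j\in\Sigma_\eta}|\lambda_j|^\gamma\le C_\gamma\eta^{-\gamma-1/2}\int|V|^{\gamma+1/2}$ for $1/2<\gamma<1$. For $\gamma\ge1$ this is due to Frank, Laptev, Lieb and Seiringer \cite{FLLS}, who left the range $\gamma<1$ open. The power of $\eta$ is optimal by \cite{B}. (Bounds for $\gamma<1$, including a weak-type bound for $\gamma=1/2$, were announced in a first version of \cite{BP} as consequences of an abstract counting estimate. That version has been superseded by one presenting a counterexample. We use neither.)

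Multiply \eqref{eq:lt} by $\eta^{\gamma+\sigma-2}$, integrate over $0<\eta<1$ and use $\dist(\lambda,[0,\infty))\le2|\lambda|\sin(\theta/2)$. This gives
\begin{equation}\label{eq:dhk}
\sum_j\frac{\dist(\lambda_j,[0,\infty))^{\gamma+\sigma}}{|\lambda_j|^\sigma}
\le C_{\gamma,\sigma}\int_\R|V(x)|^{\gamma+1/2}\dd x\,,\qquad\sigma>1/2\,.
\end{equation}
Inequality \eqref{eq:dhk} is due to \cite{DHK} for $\gamma\ge1$, and it fails for $\sigma=1/2$ by \cite{BS}. Cuenin and Frank \cite[Question 1]{CF} asked whether it extends to $\gamma<1$. In dimension one the answer is therefore yes for all $\gamma>1/2$. By \eqref{eq:ltd} it is also yes for $\gamma=1/2$ if $\Im V$ does not change sign.

\begin{remark}
The natural final statement would be \eqref{eq:main} without $\log\log(N+2)$ for \emph{all} complex $V$. We can neither prove nor disprove it. Likewise, \eqref{eq:dhk} with $\gamma=1/2$ remains open for general $V$.
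\end{remark}

\section{Proofs}

We may assume that $V\not\equiv0$ has compact support. Indeed, the operators with truncated potentials converge in the norm resolvent sense, so any finite family of eigenvalues is approximated with multiplicities. Since $g$ is continuous, it suffices to apply the results to the truncations with $\eta/2$ in place of $\eta$. Starting at any point, the part of the support to its right is then covered by finitely many consecutive balanced intervals, because each has length at least $1/\|V\|_1$.

We write $\lambda_j=-k_j^2$ with $k_j=|k_j|e^{i\phi_j}$, $|\phi_j|<\pi/2$. Then $\cos\phi_j=\sin(\theta_j/2)$, and $\Sigma_\eta$ corresponds to $S:=\{k\ne0:\Re k\ge\eta|k|\}$. Let
$$
d_k(x):=\frac{1-e^{-2kx}}{2k}\,,\qquad D_k(x):=\min\{x,1/|k|\}\,,
$$
so that $|d_k(x)|\le D_k(x)$ for $x\ge0$. With $f:=e^{-kx}\psi=(u_1+u_2)/(2k)$ we have
\begin{gather}
u_1'=-Vf\,,\qquad u_2'=-2ku_2+Vf\,,\label{eq:ode}\\
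f(x)=\frac{u_1(x_0)+e^{-2k(x-x_0)}u_2(x_0)}{2k}-\int_{x_0}^xd_k(x-y)V(y)f(y)\dd y\,.\label{eq:volt}
\end{gather}
On the halfline we take the solution with $u(0)=(1,-1)$. On the line we take the one with $u=(1,0)$ to the left of the support. The Jost function $a(k)$ is the constant value of $u_1$ to the right of the support. We use the standard fact that $a$ is the Fredholm determinant associated with the Birman--Schwinger operator, so that its zeros in $\Re k>0$ are the $k_j$, with order equal to the algebraic multiplicity \cite{GM,GLMZ}. On the halfline, iteration of \eqref{eq:volt} gives
\begin{equation}\label{eq:series}
a(k)=1+\sum_{n\ge1}(-1)^n\int_{0<x_1<\dots<x_n}d_k(x_1)\prod_{i=2}^nd_k(x_i-x_{i-1})\prod_{i=1}^nV(x_i)\dd x_i\,.
\end{equation}
On the line the $x_i$ range over $\R$ and $d_k(x_1)$ is replaced by $d_k(\infty):=1/(2k)$.

If $\Im V$ does not change sign, we assume $\Im V\le0$, as we may by complex conjugation. For $0<\arg k<\pi/2$, the identity $\Im(\overline\psi\psi')'=\Im(k^2-V)|\psi|^2$ then shows that $m:=\psi'/\psi$ has positive imaginary part. In particular, all $\phi_j\le0$. Moreover, $q=2k/(m+k)-1$ satisfies $|q|\le2\sqrt2+1$ for $\arg k=\pi/4$, so Lemma \ref{key}(c) applies. Summing its bounds over consecutive balanced intervals $I_n$ that start at a point $x_0$, we get
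\begin{equation}\label{eq:chain}
\sum_n\log|\omega_{I_n}Q_{I_n}|\ge-C|q(x_0)|^2-C\sum_n\log(1+t_{I_n}^2/\rho^2)\,,\qquad k=\rho e^{i\pi/4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\eta\le1/2$ and, by scaling, $\|V\|_1=1$. Constants in this proof depend only on $\eta$. Put
$$
\eps:=1-\frac{2|k_1|}{g(\cot(\theta_1/2))}\,,\qquad\text{so that}\qquad\sup_{x\ge0}|d_{k_1}(x)|=\frac1{1-\eps}\,.
$$
We have to bound $\sum_{j\ge2}|k_j|$ by $C\eps\log\log(N+2)$, and by $C\eps$ if $\Im V\le0$.

\emph{Step 1. For small $\eps$ the potential is close to a point mass.}
As in \cite{AAD,FLS}, we use that the Birman--Schwinger operator at $k_1$ has the eigenvalue $1$. Its Hilbert--Schmidt norm is therefore at least $1$. The free Green function is $e^{-k|x-y|}d_k(\min\{x,y\})$, so
$$
(1-\eps)^2\le\iint|V(x)||V(y)|\,e^{-2|x-y|\Re k_1}\dd x\dd y<1\,.
$$
Thus $\eps>0$, which gives \eqref{eq:fls}. In particular, all zeros of $a$ in $\Re k>0$ satisfy $|k|\le1$. If $\eps\le1/2$, then $|k_1|\ge1/4$ and $\Re k_1\ge\eta/4$. It follows that $\iint|V(x)||V(y)|\min\{1,|x-y|\}\le C_0\eps$, and hence for some $b\ge0$
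\begin{equation}\label{eq:conc}
\int_0^\infty|V(x)|\min\{1,|x-b|\}\dd x\le C_0\eps\,.
\end{equation}

Let $v:=\int V$ and $\mu:=\int|V(x)|D_k(|x-b|)\dd x$, so that $\mu\le C_0\eps\max\{1,1/|k|\}$. We claim that
\begin{equation}\label{eq:approx}
|a(k)-1+v\,d_k(b)|\le(1+D_k(b))(e^\mu-1)\,.
\end{equation}
For $0<x_1<\dots<x_n$ and $E_i:=D_k(|x_i-b|)$ one has
$$
D_k(x_1)\prod_{i=2}^nD_k(x_i-x_{i-1})\le D_k(b)\sum_{j=1}^n\prod_{i\ne j}E_i+\prod_{i=1}^nE_i\,.
$$
Indeed, $D_k(x_i-x_{i-1})$ is at most $E_{i-1}$ if $x_i\le b$, at most $E_i$ if $x_{i-1}>b$, and at most $E_{i-1}+E_i$ otherwise. Also, $D_k(x_1)$ is at most $D_k(b)$ if $x_1\le b$, and at most $D_k(b)+E_1$ otherwise. The right side is symmetric in the $x_i$, so the $n$-th term in \eqref{eq:series} is bounded by $D_k(b)\mu^{n-1}/(n-1)!+\mu^n/n!$. We use this for $n\ge2$. For $n=1$ we use $|d_k(x)-d_k(b)|\le D_k(|x-b|)$. This proves \eqref{eq:approx}.

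\emph{Step 2. The limit $\eps\to0$.}
Consider any sequence of data $(V,k_1,b)$ as in Step 1 with $\eps\to0$. Along a subsequence, $k_1\to k_*\in S$, $v\to v_*$ and $b\to b_*\in[0,\infty]$. By \eqref{eq:approx}, $a$ converges locally uniformly in $\Re k>0$ to $a_*(k):=1-v_*d_k(b_*)$. We have $a_*(k_*)=0$, $|v_*|\le1$ and $\sup_x|d_{k_*}(x)|\le1$. Hence $|v_*|=1$, and $b_*>0$ maximizes $|1-e^{-2k_*x}|$.

We claim that $a_*$ has only one zero in $\Re k>0$, counting multiplicity, and that $v_*b_*\ne1$ if $b_*<\infty$. For $b_*=\infty$ this is obvious, so let $b_*<\infty$. Put
$$
z_*:=2k_*b_*\,,\qquad P(z):=\frac z{1-e^{-z}}\,,\qquad\zeta_*:=v_*b_*=P(z_*)\,.
$$
Since $|P(z)|>1$ for $\Re z>0$, we have $\zeta_*\ne1$. As observed in \cite{FLS}, $|\Im z_*|\le\pi$: otherwise there is an $x<b_*$ with $e^{-2k_*x}<0$, and it gives a larger value of $|1-e^{-2k_*x}|$. The harmonic function $\Im P$ is bounded in the half-strip $\Re z>0$, $|\Im z|<\pi$, and
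$$
P(iy)=\frac y2\cot\frac y2+\frac{iy}2\,,\qquad\Im P(x\pm i\pi)=\frac{\pm\pi}{1+e^{-x}}\,.
$$
The maximum principle therefore gives $|\Im\zeta_*|<\pi$.

It remains to show that for $|\Im\zeta|<\pi$ the entire function $1-\zeta(1-e^{-z})/z$ has at most one zero in $\Re z>0$. Its zeros in $\Re z\ge0$ satisfy $|z|\le2|\zeta|$. By the formula for $P(iy)$, it has a zero on the imaginary axis only if $\zeta$ lies on the curve $\Re\zeta=\Im\zeta\cot(\Im\zeta)$. This curve divides the strip $|\Im\zeta|<\pi$ into two connected parts. On each part the number of zeros is constant, and each part contains real points. For real $\zeta$ the zeros in $\Re z>0$ are real, since they correspond to eigenvalues of the self-adjoint operator with potential $\zeta\delta(x-1)$. There is then at most one, and it is simple, because $(1-e^{-z})/z$ has negative derivative for $z>0$. By Hurwitz's theorem the bound extends to $\zeta$ on the curve. This proves the claim.

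Suppose that, in addition, $k\to0$ in $S$ along the sequence. Then
\begin{equation}\label{eq:liminf}
\liminf\frac{|1-v\,d_k(b)|}{1+D_k(b)}>0\,.
\end{equation}
Indeed, for $b_*<\infty$ the quotient tends to $|1-\zeta_*|/(1+b_*)$. For $b_*=\infty$ we have $|v|\to1$ and $|d_k(b)|\ge(1-e^{-2\eta|k|b})/(2|k|)\ge cD_k(b)\to\infty$.

\emph{Step 3. The other eigenvalues are small.}
We show that for every $V$ there are $b\ge0$ and $0<r\le\min\{2,C\eps\}$ such that, with $A:=1+\min\{b,1/r\}$,
\begin{itemize}
\item[(i)] $\int|V(x)|\min\{1,|x-b|\}\dd x\le r$,
\item[(ii)] $|k_j|\le r$ for $j\ge2$,
\item[(iii)] $|a(k)|\ge cA$ for all $k\in S$ with $|k|=r$.
\end{itemize}
Since the sequence in Step 2 was arbitrary, \eqref{eq:liminf} yields $c_1>0$ and $0<r_1\le1/4$ such that $|1-v\,d_k(b)|\ge2c_1(1+D_k(b))$ whenever $k\in S$, $|k|\le r_1$ and $\eps\le r_1$. Choose $K\ge C_0$ with $e^{C_0/K}-1\le c_1$. For $\eps\le r_1$, \eqref{eq:approx} gives
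$$
|a(k)|\ge c_1(1+D_k(b))\qquad\text{if }k\in S,\ K\eps\le|k|\le r_1\,.
$$
By Step 2 and Hurwitz's theorem there is an $\eps_0\in(0,\min\{r_1,r_1/K\}]$ such that, for $\eps\le\eps_0$, the only zero of $a$ in $S\cap\{r_1\le|k|\le1\}$ is a simple one at $k_1$. For such $\eps$ we take $r:=K\eps$ and $b$ from \eqref{eq:conc}. For $\eps>\eps_0$ we take $r:=2$ and $b:=0$. In this case (iii) follows from the bound $|a(k)-1|\le e^{1/|k|}-1$, which is immediate from \eqref{eq:series}.

\emph{Step 4. The regularized Jost function.}
Let $I'':=((b-1)_+,b+1)$. Cover the support of $V$ to the right of $I''$ by consecutive balanced intervals. To the left of $I''$, starting at $0$, lay off balanced intervals as long as they fit. This leaves an interval $I'$, possibly empty, with $t_{I'}|I'|\le1$. Call the balanced intervals $I_n$ and write $t_n:=t_{I_n}$. By (i),
$$
t_{I'}+\sum_nt_n\le r\,.
$$
The function $F:=a\prod_n\omega_{I_n}$ is analytic and bounded in $\Re k\ge0$ and has the same zeros as $a$. By (iii), $|F|\ge cA$ on $S\cap\{|k|=r\}$. We claim that
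\begin{equation}\label{eq:upper}
\log|F(k)|\le\log(CA)+2\log(1+r/|k|)+C\sum_n\Phi(k/t_n)\,,\qquad\Re k>0\,.
\end{equation}

The balanced intervals are handled by Lemma \ref{key}(a). If $b>1/r$, the same lemma gives $\|M_{I'}\|\le1+er/|k|$ and $\|M_{I''}\|\le1+e^2/|k|\le CA(1+r/|k|)$, and \eqref{eq:upper} follows. If $b\le1/r$, then by (i) no balanced interval fits to the left of $I''$, and
$$
\int_0^{b+1}(b+1-y)|V(y)|\dd y\le1+(1+b)r\le4\,.
$$
Gronwall's inequality applied to \eqref{eq:volt} gives $|f|\le e^4(1+b)$ on $(0,b+1)$. Hence $|u(b+1)|\le CA$ by \eqref{eq:ode}, and \eqref{eq:upper} follows again.

\emph{Step 5. General potentials.}
Let $\beta:=1+\eta/(\pi\log(eN))$ and $z_j:=(k_j/r)^\beta$ for $j\ge2$. Then $|z_j|\le1$. Since $\cos(\beta\phi_j)\ge\cos\phi_j-(\beta-1)\pi/2\ge\eta/2$, we have
$$
\log\left|\frac{1+\overline{z_j}}{1-z_j}\right|\ge\frac{2\Re z_j}{|1+z_j|^2}\ge\frac\eta4|z_j|\,.
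$$
Jensen's inequality for the bounded analytic function $F(rz^{1/\beta})$ in $\Re z>0$ thus gives
$$
\frac\eta4\sum_{j=2}^N|z_j|\le\frac1\pi\int_\R\frac{\log|F(r(iy)^{1/\beta})|}{1+y^2}\dd y-\log|F(r)|\,.
$$
We insert \eqref{eq:upper}. The terms $\log A$ cancel, and the term $\log(1+r/|k|)$ contributes a constant. In the remaining terms we drop the factor $(1+y^2)^{-1}$, substitute $|y|=(t_n\rho/r)^\beta$, and apply Lemma \ref{key}(b) with $\cos(\pi/(2\beta))\ge(\beta-1)/2$. This gives
$$
\sum_{j=2}^N\Big(\frac{|k_j|}r\Big)^\beta
\le C+C\log\Big(\frac2{\beta-1}\Big)\sum_n\Big(\frac{t_n}r\Big)^\beta
\le C\log\log(N+2)\,.
$$
Since $N^{\beta-1}\le e$, H\"older's inequality yields $\sum_{j\ge2}|k_j|\le Cr\log\log(N+2)$. As $r\le C\eps$, this proves \eqref{eq:main}.

\emph{Step 6. Potentials with $\Im V\le0$.}
We bound $F=Q_{I'}Q_{I''}\prod_n\omega_{I_n}Q_{I_n}$ from below at $k=\rho e^{i\pi/4}$, $0<\rho\le r$. Only $Q_{I''}$ needs a new argument. For fixed $x$, the function
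$$
G_x(k):=\frac{\psi'(x)+k\psi(x)}{\psi'(x)+(k+i)\psi(x)}
$$
is analytic and has positive real part in $0<\arg k<\pi/2$, because $1/G_x=1+i/(m+k)$. By the Schwarz--Pick lemma in the variable $k^2$, the ratio $|G_x(\rho e^{i\pi/4})/G_x(re^{i\pi/4})|$ lies between $(\rho/r)^2$ and $(r/\rho)^2$. For $|k|\le2$ the denominator of $G_x$ is comparable in modulus to $|\psi|+|\psi'|$, since $\Im(m+k)>0$. By Gronwall's inequality, $|\psi|+|\psi'|$ changes at most by a bounded factor across $I''$. Thus $|Q_{I''}|$ is comparable to $|G_{b+1}/G_{(b-1)_+}|$, and
$$
|Q_{I''}(\rho e^{i\pi/4})|\ge c\,(\rho/r)^4\,|Q_{I''}(re^{i\pi/4})|\ge c'A\,(\rho/r)^4\,.
$$
In the last step we used (iii) and the bound $|Q_{I'}\prod_nQ_{I_n}|\le C$ at $\rho=r$, which follows from Lemma \ref{key}(c). That lemma also gives $|Q_{I'}|\ge c\rho/r$. Applying \eqref{eq:chain} on both sides of $I''$, we obtain
\begin{equation}\label{eq:lower}
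\log|F(\rho e^{i\pi/4})|\ge\log(cA)-5\log(r/\rho)-C\sum_n\log(1+t_n^2/\rho^2)\,.
\end{equation}

Fix an open disc $B$ that contains $S\cap\{1/2\le|k|\le1\}$ and whose closure lies in $\Re k>0$. On $\rho\overline B$ we have $\Phi(k/t)\le C\log(1+t^2/\rho^2)$. Apply Jensen's formula in $\rho B$ at the point $\rho e^{i\pi/4}$. By \eqref{eq:upper} and \eqref{eq:lower}, the number of zeros of $F$ in $S\cap\{\rho/2\le|k|\le\rho\}$ is at most
$$
C\log(2r/\rho)+C\sum_n\log(1+t_n^2/\rho^2)\,.
$$
We multiply by $\rho$ and sum over $\rho=2^{-l}r$, $l\ge0$. In view of (ii), this gives $\sum_{j\ge2}|k_j|\le C(r+\sum_nt_n)\le C\eps$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
(a) Since $|d_k(x-y)|\le|I|$ in \eqref{eq:volt}, Gronwall's inequality gives $|f|\le e^{t_I|I|}|u(x_-)|/(\sqrt2|k|)$ on $I$. Inserting this into \eqref{eq:ode} proves the first bound.

For the second bound we may assume, by translation and scaling, that $I=(0,1)$ and $t_I=1$. Put $T:=\omega_IM_I$. Since $|\omega_I|\le e^{1/2}$ and $|\omega_I-1|\le C/|k|$, there is a $C_1\ge1$ with
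\begin{equation}\label{eq:T}
\|T-\diag(1,e^{-2k})\|\le C_1/|k|\,.
\end{equation}
For $u(0)=(1,0)$, equation \eqref{eq:volt} and $|d_k|\le1/|k|$ give $f=1/(2k)+O(|k|^{-2})$. Hence $(M_I)_{11}=1-\frac1{2k}\int_IV+O(|k|^{-2})$. For $|k|\ge1$ the first order term is cancelled by that of $\omega_I$, so
\begin{equation}\label{eq:T11}
|T_{11}-1|\le C/|k|^2\,,\qquad|k|\ge1\,.
\end{equation}
By \eqref{eq:T}, $\|T\|\le1+C_1/|k|$. Let $\kappa:=1-e^{-2\Re k}$. Since $1/\kappa\le1+1/\Re k$, it remains to show that $\|T\|\le1+C/(\kappa|k|^2)$. If $\kappa|k|\le2C_1$, this follows from the previous bound. Otherwise $|k|\ge1$, and the entries of $T$ are bounded in modulus by those of the symmetric matrix
$$
\begin{pmatrix}1+C/|k|^2&C_1/|k|\\ C_1/|k|&1-\kappa/2\end{pmatrix}.
$$
The norm of this matrix is its largest eigenvalue. That is at most $1+C/|k|^2+2C_1^2/(\kappa|k|^2)$, because $2C_1xy/|k|\le2C_1^2x^2/(\kappa|k|^2)+\kappa y^2/2$.

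(b) Let $R:=(\cos\phi)^{-1/2}$. Use $\Phi\le\log(1+1/\rho)$ for $\rho<1$, $\Phi\le1/\rho$ for $1<\rho<R$, and $\Phi\le\rho^{-2}+R^2\rho^{-3}$ for $\rho>R$. The last range contributes at most $(2-\beta)^{-1}+R^{\beta-1}$, and $R^{\beta-1}=1+(\beta-1)\int_1^R\rho^{\beta-2}\dd\rho$.

(c) At $x_\pm$ we have $|u_1|\le|u|\le5|u_1|$. Hence (a) gives $|Q_I-1|\le Cs$. Fix a small universal $s_0\in(0,1]$.

If $s\le s_0$, then $|Q_I|\ge1/2$. If in addition $I$ is balanced, \eqref{eq:T} and \eqref{eq:T11} give
$$
|\omega_IQ_I-1|\le C(s^2+s|q(x_-)|)\le\tfrac12\,,\qquad
|q(x_+)|\le C(s+e^{-\sqrt2/s})\le C's\,,
$$
and the claims follow.

If $s>s_0$, then $|\det M_I|=e^{-\sqrt2\rho|I|}\ge e^{-\sqrt2/s_0}$. Thus $\|M_I^{-1}\|=\|M_I\|/|\det M_I|\le C(1+s)$, and so $|Q_I|\ge c/(1+s)$. The other claims now follow from $|\omega_I|\ge e^{-1/2}$ and $|q(x_+)|<4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lt}]
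Cover the support of $V$ by consecutive balanced intervals $I_n$. Put $t_n:=t_{I_n}$ and $F:=a\prod_n\omega_{I_n}$, where $a$ is now the Jost function on the line. Lemma \ref{key}(a) and H\"older's inequality on each $I_n$ give
\begin{equation}\label{eq:line}
\log|F(k)|\le C\sum_n\Phi(k/t_n)\,,\qquad
\sum_nt_n^{2\gamma}\le\int_\R|V|^{\gamma+1/2}\dd x\quad(\gamma\ge1/2)\,.
\end{equation}
By \eqref{eq:series}, $F$ is meromorphic near $k=0$ and $F(k)=1+O(|k|^{-2})$ as $k\to\infty$ in $\Re k\ge0$. Hence, for $1\le\beta<2$,
$$
L(\phi):=\int_0^\infty\log|F(\rho e^{i\phi})|\,\rho^{\beta-1}\dd\rho
$$
is finite and continuous for $|\phi|<\pi/2$. Let $w$ be continuous with compact support in $(-\pi/2,\pi/2)$, and suppose that $\nu:=w''+\beta^2w$ is a finite signed measure. We have the Carleman-type formula
\begin{equation}\label{eq:carleman}
2\pi\sum_j|k_j|^\beta w(\phi_j)=\int L\dd\nu\,.
\end{equation}
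For smooth $w$ this follows by testing $\Delta\log|F|=2\pi\sum_j\delta_{k_j}$ against $\rho^\beta w(\phi)$, cut off smoothly at $\rho\sim R$ and $\rho\sim1/R$. The errors are $O(R^{\beta-2}+R^{-\beta}\log R)$ and vanish as $R\to\infty$. The general case follows by mollifying $w$.

To prove \eqref{eq:lt}, let $\beta:=2\gamma$ and $\alpha:=1+(\beta-1)\eta/\pi$. Take $w(\phi):=\cos(\alpha\phi)$ for $|\phi|\le\pi/(2\alpha)$ and $w:=0$ otherwise. Then
$$
\nu=(\beta^2-\alpha^2)\,w\dd\phi+\alpha\,\delta_{\pi/(2\alpha)}+\alpha\,\delta_{-\pi/(2\alpha)}
$$
is non-negative and has bounded mass, and $\cos\phi\ge(\alpha-1)/2$ on its support. By \eqref{eq:line} and Lemma \ref{key}(b), the right side of \eqref{eq:carleman} is at most $C_\gamma\eta^{1/2-\gamma}\sum_nt_n^{2\gamma}$. On the left side all terms are non-negative, and $w(\phi_j)\ge\cos\phi_j-\eta/2\ge\frac12\cos\phi_j$ for $k_j\in S$. This proves \eqref{eq:lt}.

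To prove \eqref{eq:ltd}, let $\Im V\le0$, $\beta:=1$ and $\phi_0:=(\pi-\eta)/2$. Take
$$
w(\phi):=\begin{cases}
\sin(\phi+\phi_0)\,,&-\phi_0\le\phi\le\pi/4\,,\\[1mm]
\dfrac{\sin(\pi/4+\phi_0)}{\sin(\pi/12)}\,\sin(\pi/3-\phi)\,,&\pi/4\le\phi\le\pi/3\,,
\end{cases}
$$
and $w:=0$ otherwise. Then $\nu$ consists of three point masses of modulus at most $5$, located at $-\phi_0$, $\pi/4$ and $\pi/3$, and the outer two are positive. At all three points, $L\le C\log(e/\eta)\|V\|_1$ by \eqref{eq:line} and Lemma \ref{key}(b). Moreover, \eqref{eq:chain} with $q(x_0)=0$ gives
$$
L(\pi/4)\ge-C\sum_n\int_0^\infty\log(1+t_n^2/\rho^2)\dd\rho=-C\pi\|V\|_1\,.
$$
So the right side of \eqref{eq:carleman} is at most $C\log(e/\eta)\|V\|_1$. On the left side $w\ge0$. Since $\phi_j\le0$, we have $w(\phi_j)=\cos(\phi_j-\eta/2)\ge\frac12\cos\phi_j$ for $k_j\in S$. This proves \eqref{eq:ltd}.
\end{proof}

\begin{thebibliography}{GLMZ}

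\bibitem[AAD]{AAD} A. A. Abramov, A. Aslanyan, E. B. Davies, \emph{Bounds on complex eigenvalues and resonances}. J. Phys. A \textbf{34} (2001), 57--72.

\bibitem[B]{B} S. B\"ogli, \emph{Improved Lieb--Thirring type inequalities for non-selfadjoint Schr\"odinger operators}. arXiv:2111.03938.

\bibitem[BP]{BP} S. B\"ogli, S. Petpradittha, \emph{On the discrete spectrum of non-selfadjoint operators: a counterexample}. arXiv:2602.02359.

\bibitem[B\v S]{BS} S. B\"ogli, F. \v Stampach, \emph{On Lieb--Thirring inequalities for one-dimensional non-self-adjoint Jacobi and Schr\"odinger operators}. J. Spectr. Theory \textbf{11} (2021), 1391--1413.

\bibitem[CF]{CF} J.-C. Cuenin, R. L. Frank, \emph{Open problem: Violation of locality for Schr\"odinger operators with complex potentials}. arXiv:2409.11285.

\bibitem[DHK]{DHK} M. Demuth, M. Hansmann, G. Katriel, \emph{On the discrete spectrum of non-selfadjoint operators}. J. Funct. Anal. \textbf{257} (2009), 2742--2759.

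\bibitem[E]{E} A. Enblom, \emph{Estimates of eigenvalues of Schr\"odinger operators on the half-line with complex-valued potentials}. arXiv:1503.06338.

\bibitem[F]{F} R. L. Frank, \emph{Eigenvalue bounds for Schr\"odinger operators with complex potentials. III}. Trans. Amer. Math. Soc. \textbf{370} (2018), 219--240.

\bibitem[FLLS]{FLLS} R. L. Frank, A. Laptev, E. H. Lieb, R. Seiringer, \emph{Lieb--Thirring inequalities for Schr\"odinger operators with complex-valued potentials}. Lett. Math. Phys. \textbf{77} (2006), 309--316.

\bibitem[FLSa]{FLSa} R. L. Frank, A. Laptev, O. Safronov, \emph{On the number of eigenvalues of Schr\"odinger operators with complex potentials}. J. London Math. Soc. \textbf{94} (2016), 377--390.

\bibitem[FLSe]{FLS} R. L. Frank, A. Laptev, R. Seiringer, \emph{A sharp bound on eigenvalues of Schr\"odinger operators on the half-line with complex-valued potentials}. Oper. Theory Adv. Appl. \textbf{214} (2011), 39--44.

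\bibitem[FS]{FS} R. L. Frank, J. Sabin, \emph{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates}. Amer. J. Math. \textbf{139} (2017), 1649--1691.

\bibitem[GLMZ]{GLMZ} F. Gesztesy, Y. Latushkin, M. Mitrea, M. Zinchenko, \emph{Nonselfadjoint operators, infinite determinants, and some applications}. Russ. J. Math. Phys. \textbf{12} (2005), 443--471.

\bibitem[GM]{GM} F. Gesztesy, K. A. Makarov, \emph{(Modified) Fredholm determinants for operators with matrix-valued semi-separable integral kernels revisited}. Integral Equations Operator Theory \textbf{47} (2003), 457--497.

\bibitem[GS]{GS} L. Golinskii, A. Stepanenko, \emph{Lieb--Thirring and Jensen sums for non-self-adjoint Schr\"odinger operators on the half-line}. arXiv:2111.09629.

\bibitem[HLT]{HLT} D. Hundertmark, E. H. Lieb, L. E. Thomas, \emph{A sharp bound for an eigenvalue moment of the one-dimensional Schr\"odinger operator}. Adv. Theor. Math. Phys. \textbf{2} (1998), 719--731.

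\bibitem[W]{W} T. Weidl, \emph{On the Lieb--Thirring constants $L_{\gamma,1}$ for $\gamma\ge1/2$}. Comm. Math. Phys. \textbf{178} (1996), 135--146.

\end{thebibliography}

\end{document}
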